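\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{com*}{Comments}
\numberwithin{equation}{section}

\newcommand{\Ainf}{\mathcal{A}_{\infty}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RHom}{\mathbb{R}Hom}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ob}{Ob}
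\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\setcounter{section}{-1}
\setcounter{tocdepth}{1}

\title[$\Ainf$-functors and internal Homs]{$\Ainf$-functors and internal Homs of dg-categories: optimal hypotheses and coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's formula identifies the derived internal Hom of two dg-categories with the dg-category of $\Ainf$-functors. It is known over a commutative ring when the source is h-projective. We prove that it holds for all dg-categories over any commutative dg-ring, once quasi-equivalences are replaced by homotopy equivalences. For quasi-equivalences we find the optimal hypothesis on the complexes of morphisms, and we determine which unital $\Ainf$-functors can be made strictly unital. We then prove the coherent form of the formula: the localization of the multicategory of $\Ainf$-categories is the symmetric monoidal $\infty$-category of dg-categories, and composition of $\Ainf$-functors gives its self-enrichment. As an application, we recover the monoidal structure on derived Hochschild cochains from the $B_\infty$-structure of the Hochschild complex.
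\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Small dg-categories form a closed symmetric monoidal category $dgCat$, whose internal Hom is the dg-category of dg-functors:
\begin{equation}\label{strictadj}
\Hom_{dgCat}(T\otimes D,E)\cong \Hom_{dgCat}(T,dgFun(D,E)).
\end{equation}
This adjunction does not descend to the homotopy category of Tabuada's model structure \cite{Tab}, since $dgFun(D,-)$ need not preserve quasi-equivalences even for cofibrant $D$. To\"en constructed the missing right adjoint from bimodules.

\begin{thm}\cite{To}
Over a commutative ring, the derived tensor product $-\Lot D$ has a right adjoint $\RHom(D,-)$ on $Ho(dgCat)$.
\end{thm}

Kontsevich proposed that $\RHom(D,E)$ is a dg-category of $\Ainf$-functors (see \cite{Dr}, \cite{Ke1}). We write $\Ainf(D,E)$ for the dg-category of \emph{unital} $\Ainf$-functors, those which preserve identities in cohomology, and $\Ainf^s(D,E)$ for its full subcategory of strictly unital ones. The main theorem of Faonte \cite{Fa} states that $\RHom(D,E)\simeq \Ainf^s(D,E)$ over a field of characteristic $0$. Arbitrary fields were treated in \cite{COS1} and \cite{HL}. The strongest version known to us, which also corrects the earlier treatment of units, is due to Canonaco, Ornaghi and Stellari. A dg-category over $\K$ is \emph{h-projective} if its complexes of morphisms are. It has \emph{split units} if each unit $\K\to D(x,x)$ has a retraction as a map of graded modules.

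\begin{thm}\cite{COS2}\label{known}
Over a commutative ring, $\RHom(D,E)\simeq\Ainf(D,E)$ if $D$ is h-projective. If $D$ also has split units, strictly unital functors suffice.
\end{thm}

Tanaka \cite{Tan} proved the corresponding statement for internal Homs and mapping spaces in the $\infty$-categorical localization. We ask what $\Ainf(D,E)$ computes for arbitrary $D$, when exactly this is $\RHom(D,E)$, and whether the identification is coherently compatible with tensor products and composition.

Our base is a commutative dg-ring $\K$, so that $2$-periodic dg-categories, for instance, are included. A dg-functor is a \emph{homotopy equivalence} if it is a chain homotopy equivalence on each complex of morphisms and is essentially surjective on $H^0$. Let $dgCat_h$ and $dgCat_q$ be the $\infty$-categorical localizations of $dgCat$ at the homotopy equivalences and at the quasi-equivalences, with mapping spaces $\Map_h$ and $\Map_q$. They coincide over a field. Our first result has no hypothesis on $D$ or $E$.

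\begin{thm}\label{thA}
For every dg-category $D$, the functor $\Ainf(D,-)$ is right adjoint to $-\otimes D$ on $dgCat_h$. There are natural equivalences
\[
\Map_h(T\otimes D,E)\simeq \Map_h(T,\Ainf(D,E)),\qquad \Map_h(D,E)\simeq N_{dg}(\Ainf(D,E))^\circ,
\]
where $N_{dg}(-)^\circ$ is the maximal Kan complex in the dg-nerve.
\end{thm}

It follows that $dgCat_q$ is closed, with $\RHom(D,E)=\Ainf(QD,E)$ for an h-projective resolution $QD\to D$. Restriction gives a comparison map
\[
\kappa:\Ainf(D,E)\to \RHom(D,E)
\]
in $dgCat_q$. Given complexes $X_1,\dots,X_n,Y$ with $n\ge1$, choose h-projective resolutions $P_i\to X_i$ and consider
\begin{equation}\label{kun}
\Hom(X_1\otimes\cdots\otimes X_n,Y)\to \Hom(P_1\otimes\cdots\otimes P_n,Y).
\end{equation}
We call the pair $(D,E)$ \emph{adapted} if (\ref{kun}) is a quasi-isomorphism whenever $X_i=D(x_i,x_{i-1})$ for objects $x_0,\dots,x_n$ of $D$, and $Y$ is a complex of morphisms of $E$. Our second result says that this is the optimal hypothesis.

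\begin{thm}\label{thB}\leavevmode
\begin{enumerate}
\item If $(D,E)$ is adapted, then $\kappa$ is invertible.
\item Fix $E$ and a class $\mathcal X$ of complexes containing $0$ and $\K$. Then $\kappa$ is invertible for all $D$ with complexes of morphisms in $\mathcal X$ if and only if (\ref{kun}) is a quasi-isomorphism for all $X_1,\dots,X_n\in\mathcal X$ and all complexes of morphisms $Y$ of $E$.
\item Fix $D$. Then $\kappa$ is invertible for all $E$ if and only if $D$ is h-projective.
\end{enumerate}
\end{thm}

Over $k[[t]]$ or $\Z_p$, part (1) applies whenever $D$ is torsion-free and $E$ is degreewise complete. This covers formal deformations, which in general lie outside Theorem \ref{known}. Our third result settles the question of strict units one functor at a time.

\begin{thm}\label{thC}
A unital $\Ainf$-functor $F:D\to E$ between dg-categories is isomorphic in $H^0(\Ainf(D,E))$ to a strictly unital one if and only if, for every object $x$ of $D$, there are an object $y\cong Fx$ in $H^0(E)$ and a degree $0$ map of graded $\K$-modules $D(x,x)\to E(y,y)$ sending $1_x$ to $1_y$.
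\end{thm}

In particular, both hypotheses of Theorem \ref{known} are necessary if its conclusions are to hold for all $E$. We also find the exact exceptions to the statement of \cite{Fa} (Corollary \ref{corstrict}).

Unital $\Ainf$-categories and their multifunctors form a symmetric multicategory $\Ainf Cat$, in which composition of functor categories is strictly associative \cite{Ly}, \cite{BLM}. We denote categories of operators by $(-)^\otimes$. Our fourth result is the coherent form of Kontsevich's formula.

\begin{thm}\label{thD}
The localization functors of $dgCat$ extend to morphisms of $\infty$-operads
\[
\Ainf Cat^\otimes\xrightarrow{\ \rho\ } dgCat_h^\otimes\xrightarrow{\ \ell\ } dgCat_q^\otimes
\]
with the following properties.
\begin{enumerate}
\item The functor $\rho$ is the localization at the homotopy equivalences, and $\ell\rho$ is the localization at the quasi-equivalences.
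\item The morphism $\rho$ takes the dg-categories $\Ainf(D,E)$, with their composition bifunctors, to the canonical self-enrichment of $dgCat_h$. The same holds for $\ell\rho$ and $dgCat_q$ on any family of dg-categories all of whose pairs are adapted, such as the h-projective ones.
\end{enumerate}
\end{thm}

In the last section we apply this to the Hochschild complex.

\begin{com*}
Over a ring, Ornaghi \cite{Or} showed without projectivity assumptions that unital $\Ainf$-categories and isomorphism classes of unital functors form a closed symmetric monoidal $1$-category. This is the closest predecessor of Theorem \ref{thA}. Over a ring, the unary part of Theorem \ref{thD}(1) for quasi-equivalences is proved in \cite{Tan} and \cite{COS2}. Over a field, Holstein and Lazarev \cite{HL} give a monoidal model for dg-categories by curved coalgebras. Joyce \cite{Jo} surveys the subject, also considers homotopy equivalences, and constructs $\infty$-categories of $\Ainf$-categories explicitly as simplicial sets.

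Our proofs do not rely on those theorems, but borrow several ideas. Passing from functors to bimodules is the method of \cite{To}, \cite{LH} and \cite{Fa}. The weak monoidality of the cobar construction is used in \cite{COS1} and \cite{HL}. Recovering a unital category by localizing its augmentation is an idea of \cite{Tan}, and the simplicial resolution in Section \ref{secmulti} is that of Holstein \cite{Ho}.
\end{com*}

\section{Homotopy equivalences of dg-categories and the internal Hom.}

In this section we fix notation and prove Theorem \ref{thA}. The proof constructs the unit and the counit of the adjunction directly.

\subsection{Two localizations of the category of dg-categories.}

A complex means a dg $\K$-module. Tensor products and Homs are taken over $\K$, with the Koszul sign rule. A complex $P$ is h-projective if $\Hom(P,-)$ preserves acyclicity. We write $\Mod(E)$ for the dg-category of right dg $E$-modules, and $h:E\to \Mod(E)$, $y\mapsto h_y$, for the Yoneda embedding.

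Homotopy equivalences are stable under tensor product, so $dgCat_h$ and the localization $L:dgCat\to dgCat_h$ are symmetric monoidal \cite[4.1.7.4]{Lu}. A dg-functor inverted by $L$ is a homotopy equivalence. Indeed, a dg-category defines a category enriched in complexes up to chain homotopy, and the homotopy equivalences are exactly the dg-functors inducing equivalences of such categories. In the same way, using $H^*$, a dg-functor which is invertible in $dgCat_q$ is a quasi-equivalence.

The small object argument gives a functorial semi-free resolution $q:QD\to D$, which is the identity on objects (cf.\ \cite{Dr}). The complexes of morphisms of $QD$ are semi-free, with the words in the generators as a basis. Thus $QD$ is h-projective, and the coefficient of the empty word splits its units.

\begin{proposition}\label{prloc}\leavevmode
\begin{enumerate}
\item The functor $Q$ induces a fully faithful left adjoint of $\ell:dgCat_h\to dgCat_q$. Its essential image consists of the h-projective dg-categories.
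\item There is a natural equivalence $\Map_h(\K,E)\simeq N_{dg}(E)^\circ$, which sends the dg-functor selecting an object $y$ to the component of $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
A quasi-isomorphism of h-projective complexes is a homotopy equivalence, so $Q$ induces a functor $dgCat_q\to dgCat_h$. The map $q$ gives an equivalence $\ell Q\simeq Id$ and a transformation $Q\ell\to Id$. The latter is inverted by $\ell$ and is invertible on h-projective objects. This proves (1).

Extension and restriction of scalars along $\Z\to\K$ preserve homotopy equivalences, so they remain adjoint after localization. For (2) we may therefore take $\K=\Z$. Then $\Map_h(\Z,E)\simeq\Map_q(\Z,E)$ by (1). The dg-nerve is right Quillen from the Tabuada to the Joyal model structure \cite[1.3.1.20]{Lu}, and its left adjoint sends $\Delta^0$ to $\Z$. The derived adjunction gives the claim.
\end{proof}

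The h-projective dg-categories include $\K$ and are closed under $\otimes$. By (1) this defines the derived tensor product on $dgCat_q$. By \cite[2.2.1.1]{Lu}, $\ell$ extends to a morphism of $\infty$-operads $dgCat_h^\otimes\to dgCat_q^\otimes$ which is right adjoint to the inclusion.

\subsection{Reminder on twisting cochains and $\Ainf$-functors.}

We refer to \cite{LH}, \cite{Ke2} and \cite{BLM} for these constructions. A quiver $V$ on a set $S$ is a family of complexes $V(x,x')$. Quivers on $S$ have the monoidal product
\[
(V\odot V')(x,z)=\bigoplus_y V(y,z)\otimes V'(x,y),
\]
with unit $\K_S$. Its algebras are dg-categories and its coalgebras are dg-cocategories. We write coproducts as $c\mapsto c'\otimes c''$, omitting the sum.

\begin{defi}
A \emph{weighted cocategory} is a dg-cocategory $C$ with a decomposition $C=\bigoplus_{n\ge0}C_n$ of graded quivers, such that $C_0=\K_S$, the counit is the projection to $C_0$, the coproduct preserves weight, and the differential does not raise weight. Morphisms are morphisms of dg-cocategories which do not raise weight.
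\end{defi}

Weighted cocategories form a symmetric monoidal category, with $\Ob(C\otimes C')=\Ob C\times\Ob C'$. For a dg-category $E$, the convolution dg-category $\Conv(C,E)$ has the maps $f:\Ob C\to\Ob E$ as objects, and
\[
\Conv(C,E)(f,g)=\prod_{x,x'}\Hom(C(x,x'),E(fx,gx')).
\]
Its differential is denoted by $\partial$, and its composition is $(rr')(c)=(-1)^{|r'||c'|}r(c')r'(c'')$. The cochains vanishing in weights $<n$ define a complete multiplicative filtration $\Fil^n$.

A \emph{twisting cochain} $F:C\to E$ is an object of $\Conv(C,E)$ with an endomorphism $F\in\Fil^1$ of degree $1$ such that $\partial F+F^2=0$. Twisting cochains form a dg-category $\Tw(C,E)$, in which a cochain $r:F\to G$ has differential $\partial r+Gr-(-1)^{|r|}rF$. We call $r_x=r(1_x)$ the \emph{components} of $r$. The tensor-Hom adjunction gives a natural isomorphism
\begin{equation}\label{exp}
\Tw(C\otimes C',E)\cong \Tw(C,\Tw(C',E)).
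\end{equation}

A twisting cochain $\tau:C\to D$ defines a dg-functor $dgFun(D,E)\to\Tw(C,E)$, $N\mapsto N\tau$, which regards a natural transformation as a cochain supported in weight $0$. Given also $\tau':C'\to D'$, there is a twisting cochain
\[
\tau\boxtimes\tau'=\tau\otimes1+1\otimes\tau':C\otimes C'\to D\otimes D',
\]
where $1$ denotes an identity of the convolution category.

The cobar construction $\Omega C=\bigoplus_{n\ge0}(C_{>0}[-1])^{\odot n}$ carries the universal twisting cochain $\omega_C:C\to\Omega C$. The bar construction $\Ba D=\bigoplus_{n\ge0}(D[1])^{\odot n}$ is weighted by length. It carries the twisting cochain $\tau_D$ which sends $[a]$ to $a$ and kills the other weights, and its differential is determined by
\begin{equation}\label{bar}
d[a|c]=-[da|c]-(-1)^{|a|}[a|dc]+(-1)^{|a|}[a\tau_D(c')|c''].
\end{equation}
Note that we do not divide by the identities of $D$. There are natural bijections
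\[
\Hom(\Omega C,E)\cong\Ob\Tw(C,E)\cong\Hom(C,\Ba E).
\]

An $\Ainf$-category $A$ is a graded quiver with a differential making the tensor cocategory $\Ba A$ a weighted cocategory. For a possibly empty list $\bA=(A_1,\dots,A_n)$, put $\Ba\bA=\Ba A_1\otimes\cdots\otimes\Ba A_n$. A multifunctor $\bA\to B$ is a morphism $\Ba\bA\to\Ba B$. For $n=1$ it is an $\Ainf$-functor $F$, with linear part $F_1$. Homotopy equivalences and quasi-equivalences of $\Ainf$-categories are defined using $F_1$.

\begin{defi}
An $\Ainf$-category $A$ is \emph{unital} if there is an $\Ainf$-functor $\tau_A:A\to A'$ to a dg-category which is the identity on objects and whose linear part consists of chain homotopy equivalences. We fix one for each $A$, taking the identity functor when $A$ is a dg-category. A multifunctor is \emph{unital} if it preserves the identities of $H^0$ in each variable, when objects are fixed in the others. Unital $\Ainf$-categories and unital multifunctors form the symmetric multicategory $\Ainf Cat$.
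\end{defi}

Over a ring this is Lyubashenko's notion of unitality \cite{Ly}, by the $\Ainf$-Yoneda embedding \cite[Appendix A]{LM}. For a dg-category $E$, let $\Ainf(\bA;E)\subset\Tw(\Ba\bA,E)$ be the full subcategory of unital multifunctors. For one variable this is $\Ainf(A,E)$. We put $\bA'=A_1'\otimes\cdots\otimes A_n'$ and $\tau_\bA=\tau_{A_1}\boxtimes\cdots\boxtimes\tau_{A_n}$.

\begin{remark}\label{remiso}
Let $r:F\to G$ be closed of degree $0$ in $\Tw(\Ba A,E)$. Its weight one part is a chain homotopy between $a\mapsto r_{x'}F_1(a)$ and $a\mapsto G_1(a)r_x$. So if the components of $r$ are invertible in $H^0(E)$, then $F$ is unital, a homotopy equivalence or a quasi-equivalence if and only if $G$ is. This applies in particular to natural transformations of dg-functors.
\end{remark}

\begin{remark}\label{remnorm}
An $\Ainf$-functor $F$ between dg-categories is \emph{strictly unital} if $F[1_x]=1$ and $F$ kills all longer words containing an identity. A morphism between such functors is \emph{normalized} if it kills all words containing an identity. By (\ref{bar}), strictly unital functors and normalized morphisms form a dg-subcategory of $\Ainf(D,E)$.

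Suppose that $D=V^+=\K_S\oplus V$ for a non-unital dg-category $V$. Then restriction to $\Ba V$ identifies this subcategory with $\Tw(\Ba V,E)$. Thus $\Tw(\Ba V,E)$ is a retract of $\Ainf(V^+,E)$, naturally in $V$.
\end{remark}

The next lemma collects what we need from Appendix \ref{APPA}.

\begin{lemma}\label{leinv}\leavevmode
\begin{enumerate}
\item The isomorphism (\ref{exp}) restricts to $\Ainf(\bA,\bB;E)\cong\Ainf(\bA;\Ainf(\bB;E))$.
\item The functors $\Tw(C,-)$ and $\Ainf(A,-)$ preserve homotopy equivalences.
\item Let $\phi:A\to B$ be unital and the identity on objects. Suppose that precomposition with $\phi_1^{\otimes n}$ is a quasi-isomorphism on each complex
\[
\Hom(B(x_1,x_0)\otimes\cdots\otimes B(x_n,x_{n-1}),E(y,y')).
\]
Then $\phi^*:\Ainf(B,E)\to\Ainf(A,E)$ is a quasi-equivalence. The same holds with homotopy equivalences in the hypothesis and the conclusion.
\end{enumerate}
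\end{lemma}
\begin{proof}
An $\Ainf$-functor sends an identity of $H^0$ to an idempotent, and an idempotent is an identity if and only if it is invertible. By Lemma \ref{lepoint}, invertibility in $H^0\Tw$ is tested on components. This proves (1). Parts (2) and (3) hold for $\Tw$ by Lemma \ref{lelift}. The functors involved preserve and reflect unitality, which is invariant under isomorphism by Remark \ref{remiso}. So they hold for $\Ainf$ too.
\end{proof}

\subsection{The bimodule of a twisting cochain.}

Fix a twisting cochain $\tau:C\to D$ which is the identity on objects. For $F\in\Tw(C,E)$, define a dg-functor $M_F:D\to\Mod(E)$ by the twisted tensor product
\[
M_F(z)=\bigoplus_{x,x'}D(x',z)\otimes C(x,x')\otimes h_{Fx}.
\]
If $d_\otimes$ denotes the differential of the ordinary tensor product, its differential is
\begin{equation}\label{dM}
\begin{split}
d(a\otimes c\otimes e)={}&d_\otimes(a\otimes c\otimes e)-(-1)^{|a|}a\tau(c')\otimes c''\otimes e\\
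&+(-1)^{|a|+|c'|}a\otimes c'\otimes F(c'')e.
\end{split}
\end{equation}
Put $\iota_F(c)(e)=1\otimes c\otimes e$. Formula (\ref{dM}) says that $\iota_F:hF\to M_F\tau$ is a closed morphism of degree $0$ in $\Tw(C,\Mod(E))$. As a graded bimodule, $M_F$ is freely generated by $C$. So for every dg-functor $N:D\to\Mod(E)$, composition with $\iota_F$ is an isomorphism of complexes
\begin{equation}\label{univ}
dgFun(D,\Mod(E))(M_F,N)\cong\Tw(C,\Mod(E))(hF,N\tau).
\end{equation}
Consequently $F\mapsto M_F$ extends uniquely to a dg-functor for which $\iota$ is strictly natural. Explicitly, $M_r(a\otimes c\otimes e)=\pm a\otimes c'\otimes r(c'')e$.

\begin{lemma}\label{lerep}
The components $\iota_z:h_{Fz}\to M_F(z)$ of $\iota_F$ are homotopy equivalences of $E$-modules in each of the following cases:
\begin{enumerate}
\item $\tau=\omega_C:C\to\Omega C$, and $F$ is arbitrary;
\item $\tau=\tau_D:\Ba D\to D$, and $F$ is unital.
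\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\iota_z$ is split injective on graded modules, so it suffices to contract its cokernel. As a graded module this is $X'\oplus X''$. Here $X'$ is spanned by the $a\otimes c\otimes e$ with $c$ of positive weight, and $X''$ by the $a\otimes 1\otimes e$ with $a$ of positive weight. The component $\gamma:X'\to X''$ of the differential is
\[
\gamma(a\otimes c\otimes e)=-(-1)^{|a|}a\,\omega_C(c)\otimes1\otimes e+(-1)^{|a|}a\otimes1\otimes F(c)e.
\]
The first term is an isomorphism preserving total weight, and the second lowers total weight. Hence $\gamma$ is an isomorphism. Let $\sigma$ be $\gamma^{-1}$ on $X''$ and $0$ on $X'$. The chain map $d\sigma+\sigma d$ is the identity on $X'$, hence on $X'+dX'$, which is the whole cokernel.

(2) Consider $P=\bigoplus_x\Ba D(x,z)\otimes h_{Fx}$ with the differential
\[
d(c\otimes e)=d_\otimes(c\otimes e)+(-1)^{|c'|}c'\otimes F(c'')e.
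\]
Its weight zero part is the submodule $h_{Fz}$. Match $[a|c]\otimes e$ with the shift of $a\otimes c\otimes e$. Then (\ref{bar}) and (\ref{dM}) identify $P$ with the cone of
\[
\pi:M_F(z)\to h_{Fz},\qquad \pi(a\otimes c\otimes e)=F[a|c]\,e.
\]
Put $\sigma(c\otimes e)=[1_z|c]\otimes e$. By (\ref{bar}),
\[
(d\sigma+\sigma d)(c\otimes e)=c_{>0}\otimes e+[\,]\otimes F[1_z|c]\,e,
\]
where $c_{>0}$ is the part of $c$ of positive weight. This endomorphism induces the identity on $P/h_{Fz}$. On $h_{Fz}$ it is multiplication by $F[1_z]$, which is homotopic to the identity. The inclusion $h_{Fz}\subset P$ is split on graded modules, so the endomorphism is a homotopy equivalence. It is also null-homotopic. Hence $P$ is contractible and $\pi$ is a homotopy equivalence. Since $\pi\iota_z=F[1_z]$, so is $\iota_z$.
\end{proof}

\subsection{Construction of the adjunction.}

It is convenient to treat the two cases of Lemma \ref{lerep} together.

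\begin{defi}
A \emph{presentation} $(\tau,R)$ consists of a twisting cochain $\tau:C\to D$ which is the identity on objects, and of full subcategories $R(E)\subset\Tw(C,E)$, functorial in $E\in dgCat$. We require that $\tau\in R(D)$ and that $R$ preserves homotopy equivalences. The unit of (\ref{strictadj}), followed by $N\mapsto N\tau$, gives a natural dg-functor
\[
\eta_T:T\to dgFun(D,T\otimes D)\to R(T\otimes D).
\]
The presentation is \emph{exact} if, for all $T$ and $E$, the following map is an equivalence:
\[
\theta:\Map_h(T\otimes D,E)\to\Map_h(T,R(E)),\qquad u\mapsto R(u)\eta_T.
\]
\end{defi}

\begin{proposition}\label{prexact}
The presentations $(\omega_C,\Tw(C,-))$ and $(\tau_D,\Ainf(D,-))$ are exact.
\end{proposition}
\begin{proof}
These are presentations by Lemma \ref{leinv}(2). Let $(\tau:C\to D,R)$ be either of them. Define a dg-category $\widehat E$ with set of objects $\Ob E\sqcup(\Ob R(E)\times\Ob D)$, whose morphisms are those of the associated $E$-modules $h_y$ and $M_F(z)$.

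Each of these modules comes with a graded decomposition $\bigoplus_iX_i\otimes h_{y_i}$. A morphism between two of them is a family of maps $X_i\to\bigoplus_kX'_k\otimes E(y_i,y'_k)$. A dg-functor $E\to E'$ acts on the last factor, so $\widehat E$ is strictly functorial in $E$. The functors $h$ and $M$ give natural dg-functors
\[
R(E)\otimes D\xrightarrow{\ m\ }\widehat E\xleftarrow{\ j\ }E.
\]
By Lemma \ref{lerep}, $j$ is a homotopy equivalence. Hence $\varepsilon=j^{-1}m$ is a natural transformation $R(-)\otimes D\to Id$ on $dgCat_h$. We claim that both triangle composites are invertible.

For a dg-functor $N:D\to E$, the identity of $hN\tau$ corresponds under (\ref{univ}) to a closed morphism $M_{N\tau}\to hN$, natural in $N$. Its components are left inverse to those of $\iota_{N\tau}$, so they are homotopy equivalences. Take $E=T\otimes D$ and $N=(t,-)$ for $t\in T$. We obtain a natural transformation $m(\eta_T\otimes1)\to j$ whose components are invertible in $H^0$. By Remark \ref{remiso}, $m(\eta_T\otimes1)$ is a homotopy equivalence. Thus $\varepsilon_{T\otimes D}(\eta_T\otimes1)$ is invertible.

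Next, the dg-functor $R(m)\eta_{R(E)}:R(E)\to R(\widehat E)$ is $F\mapsto M_F\tau$. So $\iota$ is a natural transformation $R(j)\to R(m)\eta_{R(E)}$. Each $\iota_F$ is invertible in $H^0(R(\widehat E))$, by Lemmas \ref{lerep} and \ref{lepoint}. Since $R(j)$ is a homotopy equivalence, so is $R(m)\eta_{R(E)}$. Thus $R(\varepsilon_E)\eta_{R(E)}$ is invertible.

Finally, put $\beta(w)=\varepsilon_E(w\otimes1)$. By naturality, $\beta\theta$ is precomposition with the first triangle composite, and $\theta\beta$ is postcomposition with the second. Both are equivalences, and therefore so is $\theta$.
\end{proof}

\begin{lemma}\label{leformal}
Let $(\tau:C\to D,R)$ and $(\tau':C'\to D',R')$ be presentations.
\begin{enumerate}
\item If both are exact, then so is $(\tau\boxtimes\tau',RR')$. Its comparison map is the composite of theirs.
\item Let $\phi:C'\to C$ and $v:D'\to D$ satisfy $\tau\phi=v\tau'$ and $\phi^*R\subset R'$. Then there is a natural homotopy $\theta'\circ(1\otimes v)^*\simeq\phi^*\circ\theta$.
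\end{enumerate}
\end{lemma}
\begin{proof}
Under (\ref{exp}), the composite $R(\eta'_{T\otimes D})\eta_T$ is the dg-functor $\eta_T$ associated with $\tau\boxtimes\tau'$. This gives (1). Part (2) follows from the equality of dg-functors $\phi^*\eta_T=R'(1\otimes v)\eta'_T$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thA}.}

The adjunction is the exactness of $(\tau_D,\Ainf(D,-))$. The formula for mapping spaces follows by taking $T=\K$ and using Proposition \ref{prloc}(2). \qed

\medskip
We record two consequences. First, Proposition \ref{prloc}(1) gives
\begin{equation}\label{derived}
\begin{split}
\Map_q(T\Lot D,E)&\simeq\Map_h(QT\otimes QD,E)\\
&\simeq\Map_h(QT,\Ainf(QD,E))\simeq\Map_q(T,\Ainf(QD,E)).
\end{split}
\end{equation}
So $\RHom(D,E)$ exists and equals $\Ainf(QD,E)$, and we set $\kappa=q^*$.

Second, let $A$ be a unital $\Ainf$-category. By Lemma \ref{leinv}(3), restriction $\Ainf(A',E)\to\Ainf(A,E)$ is a homotopy equivalence. Lemma \ref{leformal} then shows that $(\tau_A,\Ainf(A,-))$ is exact, and hence so is $(\tau_\bA,\Ainf(\bA;-))$ for every list $\bA$. We obtain equivalences, natural in $E$,
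\begin{equation}\label{maps}
\Map_h(\Omega C,E)\simeq N_{dg}(\Tw(C,E))^\circ,\qquad \Map_h(\bA',E)\simeq N_{dg}(\Ainf(\bA;E))^\circ.
\end{equation}

\section{The range of Kontsevich's formula.}

In this section we return to quasi-equivalences and prove Theorems \ref{thB} and \ref{thC}.

\subsection{Adapted pairs.}

To test whether $\kappa$ is invertible, we may use any h-projective resolution $\widetilde D\to D$ which is the identity on objects. Indeed, Lemma \ref{leinv}(3) applies to the homotopy equivalences $QD\leftarrow Q\widetilde D\to\widetilde D$.

\begin{proposition}\label{pradapt}
If $(D,E)$ is adapted, then $\kappa$ is invertible. The converse holds if $D=V^+$ for a quiver $V$ with zero composition.
\end{proposition}
\begin{proof}
The first statement is Lemma \ref{leinv}(3) for $q:QD\to D$.

For the converse, resolve each $V(x,x')$ by an h-projective complex $P(x,x')$, and take $\widetilde D=P^+$. Fix objects $y,y'$ of $E$. Let $F,G:\Ba V\to E$ be the zero twisting cochains with constant values $y,y'$ on objects. As the composition of $V$ is zero, there is a product decomposition of complexes
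\[
\Tw(\Ba V,E)(F,G)=\prod_{n\ge0}\ \prod_{x_0,\dots,x_n}\Hom\big(V(x_1,x_0)[1]\otimes\cdots\otimes V(x_n,x_{n-1})[1],E(y,y')\big),
\]
and similarly for $P$. By Remark \ref{remnorm}, the restriction map from $V$ to $P$ is a retract of a quasi-isomorphism. So it is a quasi-isomorphism on each factor. The maps (\ref{kun}) for $D$ are finite sums of shifts of these maps.
\end{proof}

\subsection{End of the proof of Theorem \ref{thB}.}

Proposition \ref{pradapt} gives (1) and the sufficiency in (2). For the necessity, take $X_1,\dots,X_n\in\mathcal X$. Let $V$ be the quiver on $\{0,\dots,n\}$ with $V(i,i-1)=X_i$ and all other entries zero. The complexes of morphisms of $V^+$ lie in $\mathcal X$, so $(V^+,E)$ is adapted by Proposition \ref{pradapt}. In particular (\ref{kun}) is a quasi-isomorphism.

In (3), an h-projective $D$ is adapted to every $E$. Conversely, suppose that $\kappa$ is a quasi-equivalence for all $E$. By (\ref{maps}) and Lemma \ref{leformal}(2), the map $q^*:\Map_h(D,E)\to\Map_h(QD,E)$ is an equivalence for all $E$. So $q$ is invertible in $dgCat_h$, and is therefore a homotopy equivalence. Hence $D$ is h-projective. \qed

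\begin{example}\label{excomplete}
Let $\K$ be a commutative ring with a maximal ideal $\mathfrak m$. Suppose that the complexes of morphisms of $D$ are degreewise flat and h-flat, the latter meaning that tensoring with them preserves acyclicity. Suppose that those of $E$ are degreewise $\mathfrak m$-adically complete and separated. Then $(D,E)$ is adapted.

To see this, take the $P_i$ semi-free and let $N$ be the cone of $\bigotimes P_i\to\bigotimes X_i$. It is acyclic, h-flat and degreewise flat. So $N/\mathfrak mN$ is an acyclic complex of vector spaces, and $\Hom(N,\mathfrak m^jY/\mathfrak m^{j+1}Y)$ is acyclic. For a $\K/\mathfrak m$-vector space $Z$, flatness gives
\[
\Ext^1_\K(N^i,Z)=\Ext^1_{\K/\mathfrak m}(N^i/\mathfrak mN^i,Z)=0.
\]
Hence the complexes $\Hom(N,Y/\mathfrak m^jY)$, $j\ge0$, form a tower of surjections with acyclic kernels. Its limit $\Hom(N,Y)$ is acyclic, as required.

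Over a discrete valuation ring, the condition on $D$ just says that it is torsion-free. For instance, $D$ and $E$ can be formal deformations over $k[[t]]$ of infinite-dimensional algebras over a field $k$. These are not h-projective, because a free $k[[t]]$-module of infinite rank is not complete.
\end{example}

One might hope to sharpen Theorem \ref{thB}(2) to a condition on the complexes of morphisms which is necessary and sufficient for each single pair. No such condition exists.

\begin{example}\label{exsingle}
Let $\K=\Z$ and $E=\Z$. The product ring $D_1=\Z\times\Z/2$ and the square-zero extension $D_2=\Z\oplus\Z/2$ have isomorphic underlying complexes. Since $\Ext^1(\Z/2,\Z)\ne0$, neither is adapted to $E$. So $\kappa$ is not invertible for $D_2$, by Proposition \ref{pradapt}.

However, $\kappa$ is invertible for $D_1$. Resolve it by $\widetilde D=\Z\times\Lambda$, where $\Lambda=(\Z\xrightarrow{2}\Z)$ is the Koszul dg-algebra in degrees $-1,0$. For degree reasons, the projection is the only object of $\Ainf(\widetilde D,\Z)$. Its endomorphism complex is the bar complex computing $\Ext^*_{\widetilde D}(\Z,\Z)$. This is $\Z$ in degree $0$, because $\Z$ is a direct summand of $\widetilde D$. On the other hand, cochains with values in $\Z$ kill torsion, so $\Ainf(D_1,\Z)=\Ainf(\Z,\Z)\simeq\Z$.
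\end{example}

\subsection{Strict units and the proof of Theorem \ref{thC}.}

If $F\cong G$ with $G$ strictly unital, then $y=Gx$ and the map $G_1$ satisfy the condition. Conversely, suppose we are given objects $y_x\cong Fx$ and maps $\lambda_x:D(x,x)\to E(y_x,y_x)$ with $\lambda_x(1)=1$. We will enlarge $M_F$ until $h_{y_x}$ becomes a deformation retract of its value at $x$, and then apply homological perturbation.

By Lemma \ref{lerep} there are homotopy equivalences $\alpha_x:h_{y_x}\to M_F(x)$. Let $Z_x\supset h_{y_x}$ be the cone of the identity of $h_{y_x}$. Define a dg-functor $N:D\to\Mod(E)$ by
\[
N(z)=M_F(z)\oplus\bigoplus_xD(x,z)\otimes Z_x.
\]
The second summand is contractible, so $N\tau_D\cong M_F\tau_D\cong hF$ in $H^0$ by Lemma \ref{lepoint}.

The map $i_x:h_{y_x}\to N(x)$, $e\mapsto(\alpha_xe,1_x\otimes e)$, is a homotopy equivalence. It is split injective on graded $E$-modules: project to the graded summand $D(x,x)\otimes h_{y_x}$ and apply $a\otimes e\mapsto\lambda_x(a)e$. Its cokernel is therefore contractible. A graded split extension with contractible quotient splits, so $N(x)=h_{y_x}\oplus N'_x$ as dg-modules, with $N'_x$ contractible. Replacing a contraction $s$ of $N_x'$ by $sds$, we may assume that it has square zero. We obtain cochains $i,p,s$ of weight $0$ in $\Conv(\Ba D,\Mod(E))$, with $i$ and $p$ closed, such that
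\begin{equation}\label{side}
pi=1,\qquad \partial s=1-ip,\qquad ps=0,\qquad si=0,\qquad s^2=0.
\end{equation}

Put $t=N\tau_D$, $r=(1+st)^{-1}i$ and $G=ptr$. The inverse exists because $t\in\Fil^1$. Differentiating $r=i-str$ and using $\partial t=-t^2$ gives $(1+st)(\partial r+tr)=iG$. Hence
\[
\partial r+tr=rG,\qquad \partial G=-pt^2r-pt(rG-tr)=-G^2.
\]
So $G$ is a twisting cochain and $r:G\to N\tau_D$ is closed. The components of $r$ are the $i_x$, so $r$ is invertible in $H^0$. We have
\[
G[a_1|\cdots|a_n]=\pm\,p\,N(a_1)\,s\,N(a_2)\,s\cdots s\,N(a_n)\,i,
\]
and (\ref{side}) shows that $G$ is strictly unital. It takes its values in representable modules. Since $h$ is fully faithful, $G$ defines a strictly unital functor $D\to E$ isomorphic to $F$. \qed

\begin{corollary}\label{corstrict}
Let $\kappa^s:\Ainf^s(D,E)\to\RHom(D,E)$ be the restriction of $\kappa$.
\begin{enumerate}
\item The map $\kappa^s$ is invertible for all $E$ if and only if $D$ is h-projective and has split units.
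\item Let $\K$ be a field. Then $\kappa^s$ fails to be invertible exactly when $D$ has an object with zero identity, and $E$ has a contractible object but no object with zero identity. In that case $\Ainf^s(D,E)$ is empty and $\RHom(D,E)$ is not.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $D$ has split units, the condition of Theorem \ref{thC} holds with $y=Fx$. Then $\Ainf^s(D,E)\simeq\Ainf(D,E)$ and Theorem \ref{thB}(3) applies. It remains to show that split units are necessary. As $\RHom(D,QD)$ is non-empty, invertibility of $\kappa^s$ gives a strictly unital $F:D\to QD$. Composing $F_1$ with the splittings of $QD$ splits the units of $D$.

(2) Here $\kappa$ is always invertible, and a linear map with $1_x\mapsto1_y$ exists unless $1_x=0$ and $1_y\neq0$. If $1_x=0$ and $F$ is unital, then $Fx$ is contractible, that is, a zero object of $H^0(E)$. So Theorem \ref{thC} applies to every $F$ outside the stated case. In the stated case there is no strictly unital functor, while the zero twisting cochain at a contractible object is unital.
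\end{proof}

\section{The multicategory of $\Ainf$-categories as a model for the monoidal localization.}\label{secmulti}

In this section we prove Theorem \ref{thD}. A dg-functor $u:D_1\otimes\cdots\otimes D_n\to E$ defines the multifunctor $u(\tau_{D_1}\boxtimes\cdots\boxtimes\tau_{D_n})$. This gives a morphism $dgCat^\otimes\to\Ainf Cat^\otimes$, along which we will extend $L$. A morphism of $\Ainf Cat^\otimes$ is called a homotopy equivalence, or a quasi-equivalence, if it is a list of such $\Ainf$-functors.

\subsection{Rectification of multifunctors.}

\begin{proposition}\label{prrho}
There is a morphism of $\infty$-operads $\rho:\Ainf Cat^\otimes\to dgCat_h^\otimes$ with $\rho(A)=A'$, such that:
\begin{enumerate}
\item the restriction of $\rho$ to $dgCat^\otimes$ is equivalent to $L$;
\item for every list $\bA$, the composite
\[
\Ob\Ainf(\bA;E)\xrightarrow{\ \rho\ }\Map_h(\bA',E)\simeq N_{dg}(\Ainf(\bA;E))^\circ
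\]
is homotopic to the inclusion of the vertices, naturally in $E\in dgCat$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the cobar construction.} The cochains $\omega_C\boxtimes\omega_{C'}$ define dg-functors
\[
\Omega(C\otimes C')\to\Omega C\otimes\Omega C'.
\]
Together with $\Omega\K=\K$, they make $\Omega$ oplax symmetric monoidal. They are invertible in $dgCat_h$: by Proposition \ref{prexact} and Lemma \ref{leformal}, they induce equivalences on $\Map_h(-,E)$ for all $E$. On opposite categories $L\Omega$ is thus lax symmetric monoidal with invertible structure maps, so $L\Omega$ is symmetric monoidal. Composing with the bar construction gives a morphism of $\infty$-operads
\[
\rho^+:\Ainf Cat^\otimes\to dgCat_h^\otimes,\qquad A\mapsto\Omega\Ba A.
\]

\emph{Step 2: epimorphisms.} Call $p:T\to T'$ in $dgCat_h$ an \emph{epimorphism} if $p^*:\Map_h(T',E)\to\Map_h(T,E)$ is an inclusion of components for all $E$. By Theorem \ref{thA}, tensoring with an object preserves epimorphisms. So they span a full symmetric monoidal subcategory $\mathcal E$ of $Fun(\Delta^1,dgCat_h)$. For epimorphisms $p:T\to T'$ and $p_1:T_1\to T_1'$ we have
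\[
\Map_{\mathcal E}(p,p_1)=\Map_h(T,T_1)\times_{\Map_h(T,T_1')}\Map_h(T',T_1').
\]
Hence the source functor $\mathcal E^\otimes\to dgCat_h^\otimes$ is faithful, meaning that it is an inclusion of components on all mapping spaces.

Let $p_\bA:\Omega\Ba\bA\to\bA'$ classify $\tau_\bA$. Step 1 identifies it with $\bigotimes p_{A_i}$. By (\ref{maps}) and Lemma \ref{leformal}(2), the map $p_\bA^*$ is the inclusion of components
\begin{equation}\label{comp}
N_{dg}(\Ainf(\bA;E))^\circ\subset N_{dg}(\Tw(\Ba\bA,E))^\circ.
\end{equation}
So $p_\bA$ is an epimorphism. A dg-functor $\Omega\Ba\bA\to E$ factors through it in $dgCat_h$ if and only if the corresponding multifunctor is unital.

\emph{Step 3: definition of $\rho$.} A faithful functor of $\infty$-categories is the pullback of the functor it induces on homotopy categories. A lift along it, prescribed on objects, therefore exists as soon as each single morphism lifts, and is then essentially unique. We lift $\rho^+$ to $\mathcal E^\otimes$ by $A\mapsto p_A$. If $F:\bA\to B$ is unital, then $p_B\circ\Omega(F)$ classifies the unital multifunctor $\tau_BF$. So it factors through $p_\bA$, which means that $F$ lifts. The lift preserves inert morphisms, again by faithfulness. We define $\rho$ as its composite with the target functor $\mathcal E^\otimes\to dgCat_h^\otimes$.

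\emph{Step 4: proof of (1).} Twisting cochains $C\to D$ and commutative squares form a symmetric monoidal category under $\boxtimes$. As in Step 1, sending a twisting cochain to the arrow $\Omega C\to D$ is a symmetric monoidal functor to $Fun(\Delta^1,dgCat_h)$. Precompose it with the morphism of multicategories $D\mapsto\tau_D$. The result is a lift of $\rho^+|_{dgCat^\otimes}$ with the prescribed objects and with target $L$. Uniqueness of lifts gives (1).

\emph{Step 5: proof of (2).} By Steps 3 and 4, $p_\bA^*\circ\rho$ is naturally homotopic to the restriction of
\[
L:\Hom_{dgCat}(\Omega\Ba\bA,E)\to\Map_h(\Omega\Ba\bA,E)\simeq N_{dg}(\Tw(\Ba\bA,E))^\circ
\]
to unital multifunctors. This transformation of functors of $E\in dgCat$ sends the identity of $\Omega\Ba\bA$ to the component of $\omega_{\Ba\bA}$. So does the inclusion of the vertices, and by the Yoneda lemma the two are naturally homotopic. Since (\ref{comp}) is an inclusion of components, (2) follows.
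\end{proof}

\begin{lemma}\label{leinverts}
The functor $\rho$ inverts homotopy equivalences, and $\ell\rho$ inverts quasi-equivalences.
\end{lemma}
\begin{proof}
By Proposition \ref{prrho}(2), $\rho(\tau_B)$ is the identity of $B'$. So it suffices to treat $F:A\to E$ with $E$ a dg-category. Choose $G\in\Ainf(A',E)$ whose restriction to $A$ is isomorphic to $F$. In the notation of the proof of Proposition \ref{prexact}, with $D=A'$, we have $jF\cong M_G\tau_A$ in $H^0(\Ainf(A,\widehat E))$. By Proposition \ref{prrho}, $j\circ\rho(F)$ is homotopic to the dg-functor $M_G:A'\to\widehat E$. By Remark \ref{remiso}, $M_G$ is a homotopy equivalence, or a quasi-equivalence, if $F$ is.
\end{proof}

\subsection{A simplicial resolution.}

Let $\K[n]$ be the linearization of the poset $\{0<\cdots<n\}$. It has the form $V_n^+$, with $V_n$ spanned by the non-identity arrows. The $n$-simplices of $N_{dg}(E)$ are the strictly unital $\Ainf$-functors $\K[n]\to E$ \cite{Fa2}. Let $E_n$ be the dg-category of those which send every arrow of the poset to an isomorphism of $H^0(E)$, with normalized morphisms. Then $E_\bullet$ is a simplicial object of $dgCat$, with $E_0=E$ and $\Ob E_\bullet=N_{dg}(E)^\circ$. By Remark \ref{remnorm}, $E_n$ is a full subcategory of $\Tw(\Ba V_n,E)$.

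\begin{lemma}\label{leres}\leavevmode
\begin{enumerate}
\item The structure maps of $E_\bullet$ are homotopy equivalences.
\item There is an isomorphism $\Ainf(\bA;E_\bullet)\cong\Ainf(\bA;E)_\bullet$.
\item For every dg-category $T$, the inclusion of the vertices induces an equivalence of geometric realizations $|\Ob T_\bullet|\to|N_{dg}(T_\bullet)^\circ|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to treat the inclusion $E\to E_n$ of the constant functors. On morphisms it is the inclusion of $E(y,y')$ in the normalized cochains of $\Delta^n$ with coefficients in $E(y,y')$. This is a homotopy equivalence.

Let $F\in E_n$. By Lemma \ref{lerep}, the maps $M_F(0)\to M_F(i)$ are homotopy equivalences. They form a natural transformation from a constant functor to $M_F$. Hence $hF$ is isomorphic to the constant functor at $h_{F0}$. So $F$ is isomorphic to a constant functor in $H^0(\Ainf(\K[n],E))$, and the retraction of Remark \ref{remnorm} carries this isomorphism to $H^0(E_n)$.

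(2) Under (\ref{exp}), the objects of both $\Tw(C,E_n)$ and $\Tw(C,E)_n$ are the twisting cochains $F:C\otimes\Ba\K[n]\to E$ satisfying two conditions. First, $F(c\otimes w)=0$ when the word $w$ contains an identity, except in weight $0$ of $C$, where $F(1_x\otimes[1_i])=1$. Second, $F(1_x\otimes[a])$ is invertible in $H^0(E)$ for each arrow $a$ of the poset. For $\Tw(C,E)_n$ the second condition uses Lemma \ref{lepoint}. On both sides the morphisms are the cochains normalized in the second variable. Take $C=\Ba\bA$. Unitality is tested on components, as in Lemma \ref{leinv}(1), so (2) follows.

(3) Consider the bisimplicial set $Z_{m,n}=\Ob(T_n)_m=N_{dg}(T_n)^\circ_m$. As in (2), it consists of the bifunctors $(\K[m],\K[n])\to T$ which are strictly unital and invert arrows in each variable. This description is symmetric in $m$ and $n$. The map in question is the realization of the degeneracies $Z_{0,n}\to Z_{m,n}$. For fixed $m$, symmetry identifies it with $N_{dg}(T)^\circ\to N_{dg}(T_m)^\circ$, which is an equivalence by (1).
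\end{proof}

\subsection{End of the proof of Theorem \ref{thD}.}

(1) Write $\mathcal O=\Ainf Cat^\otimes$, and let $\gamma:\mathcal O\to\mathcal O_h$ be its localization at the homotopy equivalences. By Lemma \ref{leinverts}, $\rho$ induces a functor $\mathcal O_h\to dgCat_h^\otimes$. It is essentially surjective. Every object of $\mathcal O_h$ is equivalent to a list $\mathbf E$ of dg-categories, so it suffices to compare spaces of maps into such lists.

Let $\mathbf E_\bullet$ be obtained by resolving each entry of $\mathbf E$. We claim that
\begin{equation}\label{real}
|\Hom_{\mathcal O}(\bA,\mathbf E_\bullet)|\to|\Map(\rho\bA,\rho\mathbf E_\bullet)|\simeq\Map(\rho\bA,\rho\mathbf E)
\end{equation}
is an equivalence for every list $\bA$. Both sides are sums, over maps of finite pointed sets, of finite products of spaces of multimorphisms. Realization commutes with these operations, so we need only treat multimorphisms into one dg-category $E$. Proposition \ref{prrho}(2) and Lemma \ref{leres}(2) identify that map with the one of Lemma \ref{leres}(3), for $T=\Ainf(\bA;E)$. This proves the claim.

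In particular, the presheaf $\mathcal P=|\Hom_{\mathcal O}(-,\mathbf E_\bullet)|$ inverts homotopy equivalences. So the unit $\mathcal P\to\gamma^*\gamma_!\mathcal P$ is an equivalence. The left Kan extension $\gamma_!$ preserves colimits and representables, and $\gamma\mathbf E_\bullet$ is essentially constant. Hence
\[
|\Hom_{\mathcal O}(\bA,\mathbf E_\bullet)|\to|\Map(\gamma\bA,\gamma\mathbf E_\bullet)|\simeq\Map(\gamma\bA,\gamma\mathbf E)
\]
is an equivalence. The map (\ref{real}) factors through it, so $\mathcal O_h\to dgCat_h^\otimes$ is fully faithful.

The functor $\ell:dgCat_h^\otimes\to dgCat_q^\otimes$ has a fully faithful left adjoint. It is therefore the localization at the counit maps, which are lists of resolutions $q:QD\to D$. So $\ell\rho$ is the localization of $\mathcal O$ at these lists and the homotopy equivalences. All of these are quasi-equivalences, and $\ell\rho$ inverts every quasi-equivalence by Lemma \ref{leinverts}. This proves (1).

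\medskip
(2) By Lemma \ref{leinv}(1), there is a bifunctor $ev:(\Ainf(D,E),D)\to E$ such that composition with $ev$ is a bijection from unital multifunctors $\bA\to\Ainf(D,E)$ to unital multifunctors $(\bA,D)\to E$. The composition bifunctor
\[
\mu:(\Ainf(E,E'),\Ainf(D,E))\to\Ainf(D,E')
\]
is defined by $ev\circ(\mu,1)=ev\circ(1,ev)$. By uniqueness it is strictly associative and unital. So the $\Ainf(D,E)$ form a category enriched in the multicategory $\Ainf Cat$, which acts through $ev$ on the family of all dg-categories. Such a structure is an algebra over a coloured operad. Applying $\rho$ gives an $\infty$-category enriched in $dgCat_h$, with an action on the same family.

The canonical self-enrichment on a family of objects is its endomorphism algebra. Among enriched $\infty$-categories acting on the family, it is characterized by the property that each action map exhibits the object of morphisms as an internal Hom (\cite[\S4.7.1]{Lu}, \cite[\S6]{Hi}). So we must show that $\rho(ev):T\otimes D\to E$ is adjoint to the identity of $T=\Ainf(D,E)$. Consider the equivalences
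\[
\Map_h(T\otimes D,E)\simeq\Map_h(T,T)\simeq N_{dg}(\Ainf(T,T))^\circ=N_{dg}(\Ainf(T,D;E))^\circ.
\]
By Lemma \ref{leformal}(1) and Proposition \ref{prrho}(2), they send $\rho(ev)$ to the component of $ev$. As an object of $\Ainf(T,T)$, the bifunctor $ev$ is the identity functor. So the identity in $\Map_h(T,T)$ has the same image, which proves the assertion for $\rho$.

Finally, we have $ev\circ(1,q)=ev\circ(q^*,1)$ as bifunctors $(\Ainf(D,E),QD)\to E$. By (\ref{derived}) and the case just proved, the adjoint of $\ell\rho(ev)$ is therefore $\kappa$. It is invertible for adapted pairs by Theorem \ref{thB}, so the same characterization applies to $\ell\rho$. \qed

\section{Application: the Hochschild complex.}

For a dg-category $D$, the Hochschild cochain complex is the endomorphism dg-algebra
\[
CH(D)=\Ainf(D,D)(Id_D,Id_D).
\]
We regard it as a full subcategory of $\Ainf(D,D)$ with one object. The bifunctor $\mu$ restricts to an associative product
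\[
\Ba(CH(D))\otimes\Ba(CH(D))\to\Ba(CH(D)).
\]
This is the $B_\infty$-structure of Getzler and Jones \cite{GJ}, as explained in \cite{Ke2}. In other words, $CH(D)$ is a monoid in $\Ainf Cat$, and $\ell\rho(CH(D))$ is an associative algebra in $dgCat_q$.

On the other hand, $\RHom(D,D)$ is the endomorphism algebra of $D$ in $dgCat_q$. The derived Hochschild complex $\mathbb{HH}(D)$ is the endomorphism complex of its unit object.

\begin{thm}\label{thHH}
Suppose that $(D,D)$ is adapted. Then there is a morphism of associative algebras in $dgCat_q$
\[
\ell\rho(CH(D))\to\RHom(D,D)
\]
which sends the unique object to the unit and induces a quasi-isomorphism $CH(D)\to\mathbb{HH}(D)$.
\end{thm}
\begin{proof}
The inclusion $CH(D)\subset\Ainf(D,D)$ is a morphism of monoids in $\Ainf Cat$. By Theorem \ref{thD}(2), $\ell\rho$ takes its target to the endomorphism algebra of $D$. By Proposition \ref{prrho}(1), the underlying morphism in $dgCat_q$ is still the inclusion of the full subcategory on $Id_D$.
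\end{proof}

Thus the $B_\infty$-algebra $CH(D)$ determines the monoidal dg-category spanned by the unit of $\RHom(D,D)$, and it computes derived Hochschild cohomology in all degrees. By Example \ref{excomplete} this holds for every torsion-free, degreewise complete dg-category over a discrete valuation ring, with no resolution.

\subsection*{Final remarks}

The spaces of endomorphisms in \cite{Fa} detect Hochschild cohomology only in non-positive degrees. That paper ends by asking for a stable form of the $(\infty,2)$-category of dg-categories which retains all degrees and reflects the $B_\infty$-structure, in connection with Tamarkin's question \cite{Tam}. The enrichment of Theorem \ref{thD}(2) is such a structure, since its $2$-morphisms form complexes. The monoidal dg-category of Theorem \ref{thHH} encodes the $E_2$-structure of $\mathbb{HH}(D)$. We have not compared it with the $E_2$-structures obtained from operadic solutions of Deligne's conjecture.

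\appendix
\section{Weight filtrations.}\label{APPA}

The lemmas below are standard in substance; compare \cite{GM}, \cite[\S8]{Ly} and \cite[\S1]{Se}. We include proofs because we need them without projectivity assumptions.

The complexes of morphisms of $\Tw(C,E)$ are, as graded modules, products $X=\prod_{n\ge0}X_n$, and the differential preserves $\Fil^n=\prod_{k\ge n}X_k$. The twisting terms raise the filtration, so
\begin{equation}\label{gr}
\gr^n\Tw(C,E)(F,G)=\prod_{x,x'}\Hom(C_n(x,x'),E(Fx,Gx')),
\end{equation}
where $C_n$ carries the weight-preserving part of the differential.

\begin{lemma}\label{lefil}
A filtered chain map between complexes of this form is a quasi-isomorphism, or a homotopy equivalence, if it is one on each $\gr^n$.
\end{lemma}
\begin{proof}
The cone has the same form. If its graded pieces are acyclic, every cycle is a boundary, by successive approximation. If they have contractions $\sigma_n$, put $\sigma=\prod\sigma_n$. Then $d\sigma+\sigma d-1$ raises the filtration, so $d\sigma+\sigma d$ is a null-homotopic automorphism of the cone. Hence the cone is contractible.
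\end{proof}

\begin{lemma}\label{lepoint}
A closed morphism $r:F\to G$ of degree $0$ is invertible in $H^0(\Tw(C,E))$ if and only if its components are invertible in $H^0(E)$.
\end{lemma}
\begin{proof}
Evaluation at $1_x$ is a dg-functor, which gives one direction. Conversely, for every $F'$, composition with $r$ is a map $\Tw(C,E)(F',F)\to\Tw(C,E)(F',G)$. On the graded pieces (\ref{gr}) it is composition with the components $r_{x'}$. So it is a quasi-isomorphism by Lemma \ref{lefil}, and the Yoneda lemma applies.
\end{proof}

\begin{lemma}\label{lelift}
Let $\phi:C'\to C$ be a morphism of weighted cocategories which is the identity on objects. Let $u:E\to E'$ be a dg-functor which is essentially surjective on $H^0$. Suppose that the induced maps
\[
\Hom(C_n(x,x'),E(y,y'))\to\Hom(C'_n(x,x'),E'(uy,uy')),\qquad n\ge0,
\]
are quasi-isomorphisms. Then $\Phi:\Tw(C,E)\to\Tw(C',E')$, $r\mapsto ur\phi$, is a quasi-equivalence. If these maps are homotopy equivalences, so is $\Phi$.
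\end{lemma}
\begin{proof}
By Lemma \ref{lefil}, only essential surjectivity needs proof. Given $G\in\Tw(C',E')$, choose objects $fx$ of $E$ and closed maps $r_x:ufx\to Gx$ of degree $0$ which are invertible in $H^0$. For every $n$, the map
\[
\psi:\gr^n\Conv(C,E)(f,f)\to\gr^n\Conv(C',E')(uf,G),\qquad a\mapsto r\Phi(a),
\]
is a quasi-isomorphism. It depends only on the components of $r$.

We construct $F\in\Fil^1$ of degree $1$ and extend the $r_x$ to a cochain $r$, so that
\[
U=\partial F+F^2\qquad\text{and}\qquad W=\partial r+Gr-r\Phi(F)
\]
both vanish. Start with $F=0$ and $r$ of weight $0$, so that $U,W\in\Fil^1$. Suppose that $U,W\in\Fil^n$ with $n\ge1$. Direct computation gives
\[
\partial U=UF-FU,\qquad \partial W=-GW-W\Phi(F)-r\Phi(U).
\]
So in $\gr^n$ we have $\partial U=0$ and $\partial W=-\psi(U)$. Since $\psi$ is injective in cohomology, $U=-\partial a_0$ in $\gr^n$ for some $a_0$. Then $W-\psi(a_0)$ is a cycle. Since $\psi$ is surjective in cohomology, it equals $\psi(a_1)-\partial b$ for some cycle $a_1$ and some $b$.

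Lift $a_0$, $a_1$ and $b$ to $\Fil^n$, and replace $(F,r)$ by $(F+a_0+a_1,\,r+b)$. Now $U,W\in\Fil^{n+1}$. The process converges to a twisting cochain $F$ and a closed morphism $r:\Phi(F)\to G$, which is invertible in $H^0$ by Lemma \ref{lepoint}.
\end{proof}

\begin{thebibliography}{COS2}

\bibitem[BLM]{BLM} Yu.~Bespalov, V.~Lyubashenko, O.~Manzyuk, \emph{Pretriangulated $A_\infty$-categories}, Proc. Inst. Math. NAS Ukraine 76, Kyiv, 2008.

\bibitem[COS1]{COS1} A.~Canonaco, M.~Ornaghi, P.~Stellari, \emph{Localizations of the category of $A_\infty$ categories and internal Homs}, Doc. Math. 24 (2019).

\bibitem[COS2]{COS2} A.~Canonaco, M.~Ornaghi, P.~Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[Fa]{Fa} G.~Faonte, \emph{$\Ainf$-functors and homotopy theory of dg-categories}, arXiv:1412.1255.

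\bibitem[Fa2]{Fa2} G.~Faonte, \emph{Simplicial nerve of an $\Ainf$-category}, Theory Appl. Categ. 32 (2017).

\bibitem[GJ]{GJ} E.~Getzler, J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[GM]{GM} W.~Goldman, J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

\bibitem[Hi]{Hi} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[Ho]{Ho} J.~Holstein, \emph{Properness and simplicial resolutions for the model category dgCat}, Homology Homotopy Appl. 16 (2014).

\bibitem[HL]{HL} J.~Holstein, A.~Lazarev, \emph{Enriched Koszul duality for dg categories}, arXiv:2211.08118.

\bibitem[Jo]{Jo} D.~Joyce, \emph{An $\infty$-category approach to $A_\infty$-algebras and $A_\infty$-categories}, arXiv:2611.24690.

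\bibitem[Ke1]{Ke1} B.~Keller, \emph{On differential graded categories}, Proceedings of the ICM (Madrid, 2006), vol.~II.

\bibitem[Ke2]{Ke2} B.~Keller, \emph{A-infinity algebras, modules and functor categories}, Contemp. Math. 406 (2006).

\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Category of $A_\infty$-categories}, Homology Homotopy Appl. 5 (2003).

\bibitem[LM]{LM} V.~Lyubashenko, O.~Manzyuk, \emph{Quotients of unital $A_\infty$-categories}, Theory Appl. Categ. 20 (2008).

\bibitem[Or]{Or} M.~Ornaghi, \emph{Tensor product of $A_\infty$-categories}, arXiv:2411.10300.

\bibitem[Se]{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Tab]{Tab} G.~Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005).

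\bibitem[Tam]{Tam} D.~Tamarkin, \emph{What do dg-categories form?}, Compos. Math. 143 (2007).

\bibitem[Tan]{Tan} H.~L.~Tanaka, \emph{Unitalities and mapping spaces in $A_\infty$-categories}, arXiv:2407.05532.

\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\end{thebibliography}

\end{document}
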